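\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\fact}[1]{\medskip\noindent{\bf\textsf{Fact #1.}}}

\title{The threshold for $K_{2,t}$-bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph percolates in the $H$-bootstrap process if its missing edges can be added one at a time so that each of them completes a copy of $H$. Bidgoli, Mohammadian and Tayfeh-Rezaie bounded the threshold of $K_{2,t}$-bootstrap percolation in the Erd\H{o}s--R\'enyi model, found its order for $t=4$, and asked whether their upper bound is always tight. We determine the threshold asymptotically for every $t\geqslant4$. Their bound turns out to have the right order for all odd $t$, and to be too large by a power of $n$ for all even $t\geqslant6$. We also find the limiting probability of percolation at the critical scale, and show that the random graph process starts to percolate exactly when a member of an explicit finite family of graphs appears.\\[3mm]
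\noindent{\bf AMS Mathematics Subject Classification\,(2020):} 05C80, 60K35.
\end{abstract}

\section{Introduction}

In bootstrap percolation, an infection spreads through a discrete structure according to a local rule, and one asks how dense a random initial infection has to be in order to reach everything. We consider a version in which the infection spreads on the edges of a complete graph. It goes back to the work of Bollob\'as \cite{bol} on weak saturation, and was first studied for random graphs by Balogh, Bollob\'as and Morris \cite{bal}.

All graphs in this paper are finite and simple. Given graphs $G$ and $H$, the {\sl $H$-bootstrap process} starts from $G$ and keeps joining two nonadjacent vertices whenever the new edge lies in a copy of $H$. The final graph does not depend on the order of the steps and is denoted by $\widehat{G}_H$. If it is complete, then $G$ {\sl percolates}.

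We write $\G(n,p)$ for the random graph on $n$ vertices whose edges are present independently with probability $p$. Asymptotic notation refers to $n\to\infty$ with $H$ fixed, and an event holds {\sl with high probability} if its probability tends to $1$. The threshold of the process is
$$p_c(n;H)=\inf\Big\{p \,\Big|\, \mathbb{P}\big(\G(n,p)\text{ percolates in the $H$-bootstrap process}\big)\geqslant\tfrac12\Big\}.$$

For complete graphs $H$, the threshold was located up to logarithmic factors in \cite{bal} and is now known asymptotically \cite{bkkp,kol}. The problem of determining it for complete bipartite graphs was posed in \cite{bal}, where $K_{1,t}$, $K_{2,2}$ and $K_{2,3}$ are treated. Bayraktar and Chakraborty \cite{bay} found the exponent for $K_{s,t}$ when $3\leqslant s\leqslant t\leqslant(s-2)^2+s$ and $t\geqslant4$. Bartha and Kolesnik \cite{bk} found it for all graphs that are balanced in the sense of \cite{bal}, a class that does not include $K_{2,t}$. For $t\geqslant4$, Bidgoli, Mohammadian and Tayfeh-Rezaie \cite{bmt} proved that
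\begin{equation}\label{old}
p_c(n;K_{2,t})=\Omega\big(n^{-t/(2t-3)}\big)\quad\text{and}\quad p_c(n;K_{2,t})=\mathrm{O}\big(n^{-1/\eta(t)}\big),
\end{equation}
where $\eta(t)=\frac{2t^2-4t+2}{t^2-t+2}$ for odd $t$ and $\eta(t)=\frac{6t^2-14t+12}{3t^2-4t+8}$ for even $t$. They showed that the upper bound gives the right order $n^{-10/13}$ for $t=4$, and asked whether it does so for all $t$ \cite[Question\,2.7]{bmt}.

Recently, Kolesnik, Makai, Nenadov, P\'erez-Gim\'enez, Pra{\l}at and Zhukovskii \cite{kmn} proved that $p_c(n;H)=n^{-1/\rho(H)+o(1)}$ for every $H$ with at least two edges. Their parameter $\rho(H)$ is an infimum over infinitely many graphs, and it is not known to be computable in general. They single out $K_{2,4}$ as the most interesting unbalanced graph whose exponent has been identified. To our knowledge, the exponent for $K_{2,t}$ has not been found for any $t\geqslant5$.

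In this paper, we settle the problem for all $t\geqslant4$. Let
$$(v_t,e_t)=\left\{\begin{array}{ll}
\big(\tfrac12(t^2-t+2),\ (t-1)^2\big), & \text{if $t$ is odd;}\\[2mm]
\big(\tfrac12(2t^2-5t+8),\ 2t^2-7t+9\big), & \text{if $t$ is even.}
\end{array}\right.$$
We construct a finite family $\F_t$ of graphs with $v_t$ vertices and $e_t$ edges, and prove in Theorem \ref{main} that
$$p_c(n;K_{2,t})=(1+o(1))\left(\frac{\log2}{\lambda_t}\right)^{1/e_t}n^{-v_t/e_t},\qquad\text{where }\ \lambda_t=\sum_{F\in\F_t}\frac1{|\mathrm{Aut}(F)|}.$$
For instance, the thresholds for $t=5$ and $t=6$ have orders $n^{-11/16}$ and $n^{-25/39}$. It follows that the answer to the question of \cite{bmt} is positive for odd $t$ and negative for even $t\geqslant6$. Theorem \ref{main} also gives the limiting probability of percolation and a hitting time statement. These and the leading constant are new even for $t=4$.

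The following notation is used throughout. We fix $t\geqslant4$, abbreviate $\widehat{G}_{K_{2,t}}$ to $\widehat{G}$, and put
$$k=t-1,\quad r=\lfloor k/2\rfloor,\quad s=k-r,\quad v=v_t,\quad e=e_t.$$
We also let $\varepsilon=2v-e$, $\delta=k\varepsilon-e$ and $\tau=s\varepsilon-v$. The values of these constants are as follows.
$$\begin{array}{l|ccccc}
 & v & e & \varepsilon & \delta & \tau\\ \hline
t\text{ odd }(s=r\geqslant2) & 2s^2+s+1 & 4s^2 & 2s+2 & 4s & s-1\\
t\text{ even }(s=r+1\geqslant2) & 4r^2+3r+3 & 8r^2+2r+3 & 4r+3 & 8r & 4r
\end{array}$$
In both cases $v<e$ and $0<\tau<\varepsilon$. For a graph $J$, we set
$$\phi(J)=e|V(J)|-v|E(J)|.$$
Thus the expected number of copies of $J$ in $\G(n,n^{-v/e})$ is $\Theta(n^{\phi(J)/e})$.

\section{The upper bound}

In this section, we define $\F_t$ and show that a single copy of one of its members makes the random graph percolate. We follow the plan of \cite{bmt}, which is to produce $k$ vertices with the same neighbors in $\widehat{G}$. The new ingredient is a sparser starting configuration for even $t$. We use Janson's inequality in the following form.

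\begin{theorem}[{\cite[Theorem\,2.14]{jlr}}]\label{janson}
Let $J_1,\ldots,J_\ell$ be subgraphs of $K_n$. Put $\mu=\sum_ip^{|E(J_i)|}$ and $\Delta=\sum p^{|E(J_i)\cup E(J_j)|}$, where the second sum is over all ordered pairs $(i,j)$, possibly with $i=j$, such that $J_i$ and $J_j$ share an edge. Then $\G(n,p)$ contains none of the $J_i$ with probability at most $\exp(-\mu^2/(2\Delta))$.
\end{theorem}

Two vertices $x,y$ are {\sl twins} if $N_{\widehat{G}}(x)\setminus\{y\}=N_{\widehat{G}}(y)\setminus\{x\}$. This says that exchanging $x$ and $y$ is an automorphism of $\widehat{G}$, so it is an equivalence relation. A {\sl twin set} is a set of pairwise twins. If a vertex has a neighbor in a twin set, then it is adjacent in $\widehat{G}$ to all members of that set other than itself. The next two lemmas are variants of \cite[Lemmas\,2.2 and 2.3]{bmt}.

\begin{lemma}\label{twin}
Two vertices with at least $k$ common neighbors in $\widehat{G}$ are twins.
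\end{lemma}

\begin{proof}
Otherwise, a third vertex is adjacent to exactly one of them, and joining it to the other completes a copy of $K_{2,t}$.
\end{proof}

\begin{lemma}\label{spread}
Let $G$ be a connected nonbipartite graph with minimum degree at least $2t$. If there is a twin set of size $k$, then $G$ percolates.
\end{lemma}

\begin{proof}
Call a vertex {\sl good} if it lies in a twin set of size $k+2$. Let $T$ be a twin set of size $k$. A vertex of $T$ has at least $2t-k=k+2$ neighbors outside $T$. They are pairwise twins by Lemma \ref{twin}, so a good vertex exists.

Any two neighbors of a good vertex have at least $k$ common neighbors in $\widehat{G}$. Hence the neighbors of a good vertex are pairwise twins, and so they are good. Since $G$ is connected, all vertices are good, and the ends of every walk of even length in $G$ are twins. Since $G$ is also nonbipartite, all vertices are twins. As $\widehat{G}$ has an edge, it is complete.
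\end{proof}

\begin{definition}\label{web}
For an integer $q\geqslant0$, we define a {\sl $q$-web with base $A$} recursively. If $|A|=1$, it is the graph with vertex set $A$. Otherwise, we split $A$ into nonempty sets $X$ and $Y$, take vertex disjoint $q$-webs with bases $X$ and $Y$, and add $q$ new vertices, each joined to one vertex of $X$ and one vertex of $Y$. These neighbors may be chosen separately for each new vertex. The vertices of a web outside its base are called {\sl connectors}.
\end{definition}

The graphs in \cite[Definition\,2.4]{bmt} that consist of copies of $K_{2,q}$ glued at one vertex are examples of $q$-webs.

\begin{lemma}\label{webs}
Let $W$ be a $q$-web with base $A$, where $q\leqslant k$.
\begin{itemize}
\item[{\rm(i)}] For each nonempty $A'\subseteq A$, at most $q(|A'|-1)$ connectors have both neighbors in $A'$. Equality holds for $A'=A$.
\item[{\rm(ii)}] If $W\subseteq G$ and some $k-q$ vertices outside $W$ are adjacent in $\widehat{G}$ to all of $A$, then $A$ is a twin set.
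\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|A|$, with $X$ and $Y$ as in Definition \ref{web}. If $A'$ lies in $X$ or in $Y$, then (i) is the induction hypothesis. Otherwise, the number in question is at most $q(|A'\cap X|-1)+q(|A'\cap Y|-1)+q$, with equality for $A'=A$. In (ii), both $X$ and $Y$ are twin sets by induction. So the last $q$ connectors are adjacent in $\widehat{G}$ to all of $A$, and Lemma \ref{twin} applies.
\end{proof}

\begin{definition}\label{family}
If $t$ is odd, then $\F_t$ consists of all $k$-webs with a base of size $s+1$. If $t$ is even, then $\F_t$ consists of all graphs obtained as follows. Take the disjoint union of a $k$-web $W_A$ with base $A$, two $r$-webs $W_B,W_C$ with bases $B,C$, and a vertex $y$, where $|A|=|B|=s$ and $|C|=r$. Let $(X,Q)$ be either $(A,B)$ or $(B,A)$. Then join
\begin{itemize}
\item each vertex of $B$ to one vertex of $A$,
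\item each vertex of $C$ to one vertex of $X$, and
\item $y$ to one vertex of $Q$ and to one vertex of $C$.
\end{itemize}
All choices of neighbors are allowed, and isomorphic members of $\F_t$ are identified.
\end{definition}

\begin{lemma}\label{seed}
If $G$ contains a member of $\F_t$, then there is a twin set of size $s+1$.
\end{lemma}

\begin{proof}
For odd $t$, this is Lemma \ref{webs}(ii). For even $t$, the same lemma shows in turn that $A$, $B$ and $C$ are twin sets, since $k-r=s$. Hence the $k$ vertices of $Q\cup C$ are adjacent in $\widehat{G}$ to all of $X\cup\{y\}$, which is therefore a twin set.
\end{proof}

\begin{theorem}\label{balanced}
Every $F\in\F_t$ has $v$ vertices and $e$ edges, so that $\phi(F)=0$. Moreover, $\phi(J)>0$ for every proper subgraph $J$ of $F$ with at least one vertex.
\end{theorem}

\begin{proof}
We count using Lemma \ref{webs}(i). If $t$ is odd, then $F$ has $s+1+ks=v$ vertices and $2ks=e$ edges. If $t$ is even, then $F$ has $kr+r^2+r(r-1)=4r^2$ connectors and $3r+3$ other vertices, and it has $8r^2+s+r+2=e$ edges.

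Deleting edges increases $\phi$, so we may assume that $J$ is an induced proper subgraph. We may also assume that $J$ has an edge. A connector in $J$, together with its edges, contributes $-\varepsilon$ to $\phi(J)$ if both of its neighbors are in $J$, and a positive amount otherwise. Hence, if $J$ has $a\geqslant1$ vertices in the base of a $q$-web $W$, then
\begin{equation}\label{webphi}
\phi(J\cap W)\geqslant ae-q(a-1)\varepsilon.
\end{equation}
For odd $t$, this gives $\phi(J)\geqslant e-(a-1)\delta\geqslant e-s\delta=0$, and equality throughout would force $J=F$.

Let $t$ be even, and let $a,b,c$ be the numbers of vertices of $J$ in $A,B,C$. Write $\phi(J)=\phi_A+\phi_B+\phi_C+\phi_y$ according to the pieces $W_A,W_B,W_C,y$, where an edge between two pieces is counted with the later one in this list. We apply \eqref{webphi} and charge each vertex of $J$ in $B\cup C$ for one edge to an earlier piece. This yields
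\begin{align*}
\phi_A&\geqslant e-8r(a-1)\geqslant2r+3 &&\text{if }a\geqslant1,\\
\phi_B&\geqslant 4r^2-r-4r(b-1)\geqslant-r &&\text{if }b\geqslant1,\\
\phi_C&\geqslant 4r^2-r-4r(c-1)\geqslant3r &&\text{if }c\geqslant1.
\end{align*}
Also, $\phi_y\geqslant-\varepsilon=-4r-3$. A web whose base misses $J$ makes a nonnegative contribution, and $\phi_y\geqslant0$ if $c=0$. So we always have $\phi_B\geqslant-r$ and $\phi_C+\phi_y\geqslant-r-3$.

If $a\geqslant1$, then $\phi(J)\geqslant0$ follows, and equality would force $J$ to contain all four pieces entirely. If $a=0$, then $J$ meets $B\cup C$. The first of $B,C$ that $J$ meets sends no edge of $J$ to an earlier piece, although it was charged for at least one. Thus $\phi(J)\geqslant v-2r-3>0$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{upper}
If $p\geqslant n^{-v/e}/\log n$, then with high probability $G\sim\G(n,p)$ has the following property: every graph on $V(G)$ that contains both $G$ and a member of $\F_t$ percolates.
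\end{theorem}

\begin{proof}
Fix an $(r-1)$-web $W$ with a base $T$ of size $k$, and form $W^+$ by adding a root adjacent to all of $T$. For a nonempty set $I\subseteq V(W)$, let $h(I)$ be the number of edges of $W^+$ spanned by $I$ and the root. We claim that $e|I|-vh(I)>0$. This is clear if $I\cap T=\varnothing$. If $|I\cap T|=b\geqslant1$, then \eqref{webphi} gives
$$e|I|-vh(I)\geqslant b(e-v)-(r-1)(b-1)\varepsilon=\left\{\begin{array}{ll}
(s-1)(2s+2-b), & \text{if $t$ is odd;}\\
4r^2-r+3(b-1), & \text{if $t$ is even.}
\end{array}\right.$$
Since $b\leqslant k\leqslant2s$, the claim follows. Consequently, $n^{|I|}p^{h(I)}\geqslant n^{1/e-o(1)}$ for all such $I$.

Fix a set $S$ of $s+1$ vertices and a vertex $x\in S$. Apply Theorem \ref{janson} to the copies of $W^+$ in $K_n$ that are rooted at $x$ and have no other vertex in $S$. Grouping pairs of copies by their common vertices, we get
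$$\frac{\Delta}{\mu^2}=\mathrm{O}\Big(\sum_In^{-|I|}p^{-h(I)}\Big)\leqslant n^{-1/e+o(1)}.$$
By the union bound, with high probability $G$ contains such a copy for every choice of $S$ and $x$. Since $np$ is at least a positive power of $n$, with high probability $G$ is also connected, contains a triangle and has minimum degree at least $2t$.

Assume that $G$ has these properties, and let $G'\supseteq G$ be a graph on $V(G)$ containing a member of $\F_t$. By Lemma \ref{seed}, there is a twin set $S$ of size $s+1$ for $G'$. In a copy of $W^+$ as above, every vertex of $T$ is adjacent in $\widehat{G'}$ to all of $S$. Since $|S|=k-(r-1)$, Lemma \ref{webs}(ii) shows that $T$ is a twin set. So $G'$ percolates by Lemma \ref{spread}.
\end{proof}

\begin{remark}
For odd $t$, we have $e/v=\eta(t)$. For even $t$,
$$\eta(t)-\frac ev=\frac{6r^2+5r+2}{3r^2+4r+3}-\frac{8r^2+2r+3}{4r^2+3r+3}=\frac{3(r-1)}{(3r^2+4r+3)(4r^2+3r+3)}.$$
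So $n^{-v/e}$ is smaller than the upper bound in \eqref{old} by a power of $n$ for every even $t\geqslant6$.
\end{remark}

\section{The lower bound}

In this section, we show that a sparse graph with no small subgraph of negative $\phi$ can percolate only if it contains a member of $\F_t$. We dominate the bootstrap process by a process that merges sets of vertices, and then estimate $\phi$ on the subgraph responsible for each merged set. An evolving partition of a similar kind was used by Fabian, Morris and Szab\'o \cite{fms} to bound the running time of the $K_{2,t}$-bootstrap process. Our subgraphs are analogues of the witness graphs of \cite{bal}, and as in that paper we control their size by an argument going back to Aizenman and Lebowitz \cite{al}.

Fix a graph $G$. Two sets of vertices, possibly equal, are {\sl linked} if some edge of $G$ has one end in the first and the other end in the second.

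\begin{definition}
The {\sl merging process} starts from the partition of $V(G)$ into singletons. At each step, we look for distinct classes $X,Y$ and a family of classes of total size at least $k$, each of which is linked to both $X$ and $Y$. The family may include $X$ or $Y$, and we choose it to be minimal under inclusion. We then replace $X$ and $Y$ by $U=X\cup Y$. We call $U$ a {\sl merger}, $X$ and $Y$ its {\sl parts}, and the members of the family its {\sl pivots}. The process stops when no step is possible, or as soon as a class with more than $s$ vertices is created.
\end{definition}

We fix one run of this process. A {\sl cluster} is a singleton or a merger. Mergers are ordered by age, and singletons are older than all mergers. Any two clusters are disjoint or nested, and a cluster $Z$ contains exactly $|Z|-1$ mergers, counting $Z$ itself if $|Z|\geqslant2$. A cluster is {\sl small} if it has fewer than $s$ vertices, and {\sl large} if it has exactly $s$ vertices. Every pivot is small or large.

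For a merger $U$, let $j(U)$ be the number of its pivots, $i(U)$ the number of its large pivots, and $\sigma(U)$ the total size of its pivots. Since $s<k\leqslant2s$, minimality gives $2\leqslant j(U)\leqslant k$ and $i(U)\leqslant2$. Moreover, $\sigma(U)=2s$ if $i(U)=2$.

\begin{lemma}\label{stop}
If no cluster has more than $s$ vertices, then $|E(\widehat{G})|\leqslant s^2|E(G)|$.
\end{lemma}

\begin{proof}
Let $G'$ be the graph on $V(G)$ in which two distinct vertices are adjacent if their final classes are linked. Then $G\subseteq G'$ and $|E(G')|\leqslant s^2|E(G)|$. Suppose that adding a nonedge $xz$ to $G'$ completes a copy of $K_{2,t}$ whose side of size two is $\{x,y\}$. Then $x$ and $y$ have $k$ common neighbors in $G'$. Since no further step of the merging process is possible, $x$ and $y$ lie in the same class. Now $yz\in E(G')$ implies $xz\in E(G')$, a contradiction. Hence $\widehat{G}\subseteq G'$.
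\end{proof}

\begin{definition}
The {\sl history} of a cluster $R$ is the smallest family $\mathscr{H}$ of clusters that contains $R$ and contains the parts and the pivots of each of its mergers. The {\sl witness} of $R$ is the subgraph $H$ of $G$ induced on the union of the members of $\mathscr{H}$.
\end{definition}

Until the end of the proof of Lemma \ref{even}, we fix a merger $R$ with history $\mathscr{H}$ and witness $H$, and we consider only clusters that belong to $\mathscr{H}$.

The maximal members of $\mathscr{H}$ partition $V(H)$. One of them is $R$, which is the youngest member of $\mathscr{H}$. The others are called {\sl blocks}, and they have at most $s$ vertices. In particular, a large cluster is either a block or a subset of $R$.

A block $Z$ is not a part of any merger, so it is a pivot of some merger. We choose one such merger, {\sl contained in $R$ if possible}, and call it the {\sl owner} of $Z$. The maximal member of $\mathscr{H}$ containing the owner is the {\sl parent} $\pi(Z)$. It is linked to $Z$ and is strictly younger than $Z$.

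A {\sl link} of a partition is an unordered pair of linked classes, possibly equal. In the partition of $V(H)$ into $R$ and the blocks, the pairs $\{Z,\pi(Z)\}$ are distinct links. We call them {\sl tree links}. The remaining links are {\sl extra}, and $c$ denotes their number.

Let $w(Z)=|Z|\varepsilon$ if $Z$ is small, and $w(Z)=s\varepsilon-\tau=v$ if $Z$ is large. Since $\tau<\varepsilon$, we have $w(Z)<v$ for small $Z$. Define the {\sl cost} of a merger $U$ by
\begin{equation}\label{cost}
\kappa(U)=-e+\sum_{Z\text{ pivot of }U}w(Z)=\delta+(\sigma(U)-k)\varepsilon-i(U)\tau.
\end{equation}
For a block $Z$, put
$$\beta(Z)=\varepsilon-w(Z)+\sum_{U\subseteq Z}\kappa(U).$$
Here and below, sums over $U$ run over mergers. Note that $\beta(Z)=0$ if $Z$ is a singleton.

\begin{lemma}\label{account}
We have
\begin{equation}\label{key}
e-\phi(H)\geqslant vc+\sum_{U\subseteq R}\kappa(U)+\sum_{Z\text{ \rm block}}\beta(Z).
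\end{equation}
If equality holds, then every small pivot of a merger $U$ is a block owned by $U$.
\end{lemma}

\begin{proof}
Let $b$ and $m$ be the numbers of blocks and mergers. Start from the partition of $V(H)$ into singletons and form the mergers of $\mathscr{H}$ in their original order. Just before $U$ is formed, its parts and pivots are classes of the current partition. The number of classes drops by one at each step, so $|V(H)|=b+1+m$.

There are $|E(H)|$ links at the start and $b+c$ at the end. When $U=X\cup Y$ is formed, the links $\{X,Z\}$ and $\{Y,Z\}$ become one link for every pivot $Z$. This remains true for $Z\in\{X,Y\}$, and if both $X$ and $Y$ are pivots, then the three links $\{X,X\},\{X,Y\},\{Y,Y\}$ become one. So the number of links drops by at least $j(U)$, and $|E(H)|\geqslant b+c+\sum_Uj(U)$. Using $e-v=v-\varepsilon$, we obtain
\begin{align*}
e-\phi(H)&\geqslant vc+\sum_U\big(vj(U)-e\big)-b(v-\varepsilon)\\
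&=vc+\sum_U\kappa(U)+\sum_U\ \sum_{Z\text{ pivot of }U}\big(v-w(Z)\big)-b(v-\varepsilon).
\end{align*}
The terms of the double sum are nonnegative, and they are positive when $Z$ is small. Keeping only the terms in which $Z$ is a block owned by $U$ gives both assertions.
\end{proof}

By \eqref{cost}, only large pivots can bring the cost of a merger below $\delta$. To keep track of them, we divide the blocks into three types. A block $Z$ is
\begin{itemize}
\item {\sl plain} if no merger in $Z$ has a large pivot;
\item a {\sl satellite} if $\pi(Z)=R$ and some merger in $Z$ has a large pivot contained in $R$;
\item {\sl assisted} otherwise.
\end{itemize}
Let $n_0$, $n_1$ and $n_2$ be the numbers of large plain blocks, large assisted blocks and small assisted blocks, respectively. Let $n_3$ be the number of small plain blocks that are not singletons. Finally, put $\iota=1$ if some merger in $R$ has a large pivot that is not a satellite, and $\iota=0$ otherwise.

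\begin{lemma}\label{count}
We have $n_2+\iota\leqslant n_0+c$.
\end{lemma}

\begin{proof}
Let $\mathscr{L}$ consist of the extra links together with the tree links $\{L,\pi(L)\}$ for which $L$ is a large block and not a satellite. Then $|\mathscr{L}|=c+n_0+n_1$.

For each assisted block $Z$, choose a large pivot $L$ of a merger in $Z$. If $L\subseteq R$, assign to $Z$ the link $\{Z,R\}$. It is extra, because $Z$ is not a satellite and hence $\pi(Z)\neq R$. Otherwise, $L$ is a block older than $Z$, and we assign to $Z$ the link $\{Z,L\}$. If this is a tree link, then $\pi(L)=Z\neq R$, so $L$ is not a satellite. Thus the assigned link always lies in $\mathscr{L}$. It determines $Z$ as its youngest end other than $R$, so we have assigned $n_1+n_2$ distinct links.

Suppose that $\iota=1$, and let $L$ be a large pivot of a merger in $R$ that is not a satellite. If $L\subseteq R$, then $\{R,R\}$ is an extra link. Otherwise, $L$ is a block and $\pi(L)=R$ by the choice of owners, so $\{L,R\}$ is a tree link in $\mathscr{L}$. Neither of these links was assigned above. Therefore $n_1+n_2+\iota\leqslant|\mathscr{L}|$.
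\end{proof}

We now apply \eqref{key}, treating the two parities separately.

\begin{lemma}\label{odd}
Let $t$ be odd and $\phi(H)\geqslant0$. Then $c+n_0+n_1+n_3\leqslant e$. If $|R|>s$, then $H$ contains a member of $\F_t$.
\end{lemma}

\begin{proof}
Since $\delta=\varepsilon+2\tau$, we have $\kappa(U)\geqslant\varepsilon+(2-i(U))\tau$. Let $g$ be the number of large blocks and put $D=g+\sum_U(2-i(U))$, a sum of nonnegative terms. By \eqref{key},
\begin{equation}\label{oddkey}
e\geqslant e-\phi(H)\geqslant vc+(|R|-1)\varepsilon+\tau D.
\end{equation}
As $D\geqslant n_0+n_1+n_3$, the first assertion follows.

Let $|R|>s$. Since $e-s\varepsilon=2s\tau<v$, we get $c=0$ and $D\leqslant2s$. In particular, $R$ is not linked to itself. So all large pivots of mergers in $R$ are blocks, and $i(U)\leqslant g$ for $U\subseteq R$.

Suppose that $g\geqslant1$. The $s-1$ mergers in the oldest large cluster have no large pivot, and contribute $2s-2$ to $D$. If there is another large cluster, then each merger in the second oldest one has at most one large pivot. Together with $g+2-i(R)\geqslant2$, this gives $D\geqslant(2s-2)+(s-1)+2>2s$. If there is only one large cluster, then it is a block and $g=1$. Each of the at least $s$ mergers in $R$ then contributes at least $1$, so $D\geqslant(2s-2)+1+s>2s$. Both cases are impossible, and hence $g=0$.

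Now the mergers in $R$ contribute $2(|R|-1)$ to $D$. It follows that $|R|=s+1$ and $D=2s$, that $i(U)=2$ for every merger $U$ outside $R$, and that equality holds in \eqref{oddkey} and \eqref{key}. All large clusters lie in $R$, and there is at most one of them since $s+1<2s$. So there is no merger outside $R$, and all blocks are singletons. By Lemma \ref{account}, each merger has as its pivots $k$ singleton blocks that it owns. These are the connectors of a $k$-web in $H$ with base $R$.
\end{proof}

\begin{lemma}\label{even}
Let $t$ be even and $\phi(H)\geqslant0$. Then $c+n_0+n_1+n_3\leqslant e$. If $|R|>s$, then $H$ contains a member of $\F_t$.
\end{lemma}

\begin{proof}
For a merger $U\subseteq R$, let $\kappa^*(U)$ be $\kappa(U)$ plus the sum of $\beta(Z)$ over the satellites $Z$ owned by $U$. Let $\Sigma$ be $vc$ plus the sum of $\beta(Z)$ over the blocks $Z$ that are not satellites. Then \eqref{key} gives
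\begin{equation}\label{evenkey}
8r^2+2r+3=e\geqslant e-\phi(H)\geqslant\Sigma+\sum_{U\subseteq R}\kappa^*(U).
\end{equation}
We first establish three facts.

\fact{1} Every merger satisfies $\kappa(U)\geqslant4r$, with equality if and only if $i(U)=1$ and $\sigma(U)=k$. If $i(U)=0$, then $\kappa(U)\geqslant8r$. Every block satisfies $\beta(Z)+w(Z)\geqslant4r|Z|+3$, with equality if and only if all mergers in $Z$ have cost $4r$.

\smallskip
The statements on mergers follow from \eqref{cost}, since $i(U)=2$ implies $\sigma(U)=k+1$ and $\kappa(U)=4r+3$. The statement on blocks follows by summing over the $|Z|-1$ mergers in $Z$. We will use it together with the identity
\begin{equation}\label{weight}
w(Z)-(4r|Z|+3)=\left\{\begin{array}{ll}
3(|Z|-1), & \text{if $Z$ is small;}\\
-r, & \text{if $Z$ is large.}
\end{array}\right.
\end{equation}

\fact{2} We have $\Sigma\geqslant c+n_0+n_1+n_3$ and $\Sigma\geqslant(4r^2+r)\iota$. Equality in the second bound implies that $c=n_1=n_2=n_3=0$ and $n_0=\iota$.

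\smallskip
By Fact 1 and \eqref{weight}, a large block has $\beta(Z)\geqslant r$, and a small block has $\beta(Z)\geqslant-3(|Z|-1)\geqslant-3(r-1)$. For a plain block we gain a further $4r(|Z|-1)$. So $\beta(Z)\geqslant4r^2+r$ if $Z$ is large and plain, and $\beta(Z)\geqslant|Z|-1$ if $Z$ is small and plain. Put $\xi=n_0+c-\iota$. Then $\xi\geqslant n_2\geqslant0$ by Lemma \ref{count}. Since $v>4r^2+r$, we have
\begin{align*}
\Sigma&\geqslant(4r^2+r)(n_0+c)-3(r-1)n_2+c+n_1+n_3\\
&\geqslant(4r^2+r)\iota+\xi+c+n_1+n_3.
\end{align*}
This proves Fact 2.

\fact{3} For $U\subseteq R$, let $i^*(U)$ be the number of large pivots of $U$ that are not satellites owned by $U$. Then
\begin{equation}\label{star}
\kappa^*(U)\geqslant2r+3-ri^*(U)+4r(\sigma(U)-k)+3(j(U)-2),
\end{equation}
and in particular $\kappa^*(U)\geqslant r+3$. If equality holds in \eqref{star}, then all mergers in the satellites owned by $U$ have cost $4r$.

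\smallskip
A pivot $Z$ contributes $w(Z)+\beta(Z)$ to $\kappa^*(U)+e$ if it is a satellite owned by $U$, and $w(Z)$ otherwise. By Fact 1 and \eqref{weight}, this contribution is at least $4r|Z|+3$, except that each pivot counted by $i^*(U)$ falls short by $r$. Summing and using $4rk-e=2r-3$ gives \eqref{star} and the statement on equality. The right side of \eqref{star} is at least $r+3$, because $i^*(U)=2$ implies $\sigma(U)=k+1$.

\medskip
The first assertion of the lemma follows from \eqref{evenkey} and Facts 2 and 3. From now on, let $|R|>s$.

Suppose that $R$ contains no large cluster. Then there are no satellites, and both parts of $R$ are small. Thus $r+2\leqslant|R|\leqslant2r$, and so $r\geqslant2$. There are at least $r+1$ mergers in $R$. If $\iota=0$, then none of them has a large pivot, and the right side of \eqref{evenkey} is at least $8r(r+1)>e$. If $\iota=1$, then it is at least $(4r^2+r)+4r(r+1)=8r^2+5r>e$. Both cases are impossible.

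So we may let $X$ be the oldest large cluster in $R$. Every satellite is younger than $X$, and hence is not a pivot of any of the $r$ mergers in $X$. Each of these mergers therefore satisfies $\kappa^*(U)=\kappa(U)\geqslant8r-4r\iota$. By Fact 2,
\begin{equation}\label{inX}
\Sigma+\sum_{U\subseteq X}\kappa^*(U)\geqslant(4r^2+r)\iota+r(8r-4r\iota)=8r^2+r\iota.
\end{equation}
By \eqref{evenkey}, the sum of $\kappa^*$ over the other mergers in $R$ is at most $2r+3-r\iota$. Each term is at least $r+3$, so $R$ itself is the only such merger. Thus the parts of $R$ are $X$ and a singleton $\{y\}$, and $R$ owns all satellites. In particular, $i^*(R)=0$ if $\iota=0$. For either value of $\iota$, Fact 3 now gives $\kappa^*(R)\geqslant2r+3-r\iota$. Hence equality holds in this bound, in \eqref{inX}, in the second bound of Fact 2, and in \eqref{key}.

It remains to read off the structure of $H$. Applying \eqref{star} to $R$, we get
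$$4r(\sigma(R)-k)+3(j(R)-2)\leqslant r(i^*(R)-\iota)\leqslant r.$$
So $\sigma(R)=k$. This implies $i^*(R)\leqslant1$, and thus $i^*(R)\leqslant\iota$. It follows that $j(R)=2$ and $i^*(R)=\iota$, and that equality holds in \eqref{star} for $R$. Hence the pivots of $R$ are a large cluster $Q$ and a cluster $C$ of size $r$. Since $c=0$, we have $Q\not\subseteq R$, so $Q$ is a block. By Lemma \ref{account}, $C$ is a block owned by $R$. Both have parent $R$.

Every satellite is one of $Q$ and $C$. As $i^*(R)=\iota$, the block $Q$ is a satellite if $\iota=0$. If $\iota=1$, then $Q$ is not a satellite, and by Fact 2 it is the unique large plain block. Fact 2 also shows that $C$ is a satellite or a singleton, and that all blocks other than $Q$ and $C$ are singletons. In particular, $X$ and $Q$ are the only large clusters.

Put $(A,B)=(X,Q)$ if $\iota=0$, and $(A,B)=(Q,X)$ if $\iota=1$. In both cases, the mergers in $A$ have no large pivot. By the equalities in \eqref{inX} and \eqref{star}, each merger in $B$ or $C$ has cost $4r$. So it has one large pivot, and small pivots of total size $r$. For a merger in $B$, the large pivot must be $A$. For a merger in $C$, it must be $X$, since otherwise $\{C,Q\}$ would be an extra link.

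By Lemma \ref{account}, the small pivots of a merger $U\neq R$ are blocks owned by $U$. They differ from $C$, so they are singletons. They therefore form the connectors of vertex disjoint webs in $H-y$, namely a $k$-web with base $A$ and two $r$-webs with bases $B$ and $C$.

For each $z\in B$, the singleton $\{z\}$ is a part of a merger in $B$, so $z$ has a neighbor in $A$. In the same way, each vertex of $C$ has a neighbor in $X$ if $r\geqslant2$. This also holds for $r=1$, because $C$ is a pivot of $R$. Finally, $y$ has a neighbor in each of the pivots $Q$ and $C$. Thus $H$ contains a member of $\F_t$.
\end{proof}

\begin{theorem}\label{lower}
There is a constant $N=N(t)$ with the following property. If a graph $G$ contains no member of $\F_t$, and no subgraph $J$ with $|V(J)|\leqslant N$ and $\phi(J)<0$, then $|E(\widehat{G})|\leqslant s^2|E(G)|$.
\end{theorem}

\begin{proof}
Let $M=(2e+1)s$ and $N=(k+2)((k+2)M+1)$. We show by induction along the merging process that every cluster has at most $s$ vertices and has at most $M$ mergers in its history. The theorem then follows from Lemma \ref{stop}.

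The statement is trivial for singletons, so let $R$ be a merger. Its history consists of $R$ and the histories of its at most $k+2$ parts and pivots. By induction, it has at most $(k+2)M+1$ mergers. Each vertex of the witness $H$ forms a singleton that is a part or a pivot of one of these mergers. So $|V(H)|\leqslant N$, and hence $\phi(H)\geqslant0$.

Lemmas \ref{odd} and \ref{even} now give $|R|\leqslant s$ and $c+n_0+n_1+n_3\leqslant e$. By Lemma \ref{count}, we also have $n_2\leqslant e$. There are no satellites, since no large cluster is properly contained in $R$. So at most $2e$ blocks are not singletons, and the history of $R$ has at most $(2e+1)s=M$ mergers.
\end{proof}

Combining the two bounds gives our main result. Recall that the {\sl random graph process} adds the edges of $K_n$ one at a time in a uniformly random order.

\begin{theorem}\label{main}
Fix $t\geqslant4$, and let $\lambda_t=\sum_{F\in\F_t}1/|\mathrm{Aut}(F)|$.
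\begin{itemize}
\item[{\rm(i)}] For every fixed $\theta>0$,
$$\lim_{n\to\infty}\mathbb{P}\big(\G(n,\theta n^{-v_t/e_t})\text{ percolates}\big)=1-\exp(-\lambda_t\theta^{e_t}).$$
\item[{\rm(ii)}] $p_c(n;K_{2,t})=(1+o(1))\big((\log2)/\lambda_t\big)^{1/e_t}\,n^{-v_t/e_t}$.
\item[{\rm(iii)}] With high probability, the first graph in the random graph process that percolates is the first one that contains a member of $\F_t$.
\end{itemize}
\end{theorem}

\begin{proof}
Give the edges of $K_n$ independent uniform labels in $[0,1]$, and let $G_p$ consist of the edges with label at most $p$. Then $G_p\sim\G(n,p)$, and as $p$ increases, $G_p$ runs through the random graph process. Put $p_-=n^{-v/e}/\log n$ and $p_+=n^{-v/e}\log n$.

The expected number of subgraphs $J$ of $G_{p_+}$ with $|V(J)|\leqslant N$ and $\phi(J)<0$ is at most $n^{-1/e+o(1)}$. So with high probability there is no such subgraph, and also $s^2|E(G_{p_+})|<\binom n2$. Both properties pass to subgraphs. By Theorem \ref{lower}, and by Theorem \ref{upper} applied to $G_{p_-}$, with high probability the following holds for all $p\in[p_-,p_+]$ simultaneously:
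\begin{equation}\label{iff}
G_p\text{ percolates}\quad\Longleftrightarrow\quad G_p\text{ contains a member of }\F_t.
\end{equation}

Let $p=\theta n^{-v/e}$, and let $Y$ count the copies of members of $\F_t$ in $G_p$. We use the standard moment argument for strictly balanced graphs; see \cite[Chapter\,3]{jlr}. The $\ell$th factorial moment of $Y$ is the expected number of ordered $\ell$-tuples of distinct copies. Tuples of pairwise vertex disjoint copies contribute $(\lambda_t\theta^e)^\ell+o(1)$.

Any other tuple can be reordered as $F_1,\ldots,F_\ell$ so that $F_1$ and $F_2$ share a vertex. For any graph $J$, Theorem \ref{balanced} gives
$$\phi(J\cup F_i)=\phi(J)-\phi(J\cap F_i)\leqslant\phi(J),$$
and the inequality is strict for $J=F_1$ and $i=2$. Thus $\phi(F_1\cup\cdots\cup F_\ell)<0$, and such tuples contribute $o(1)$ in total. Hence $Y$ converges in distribution to a Poisson variable with mean $\lambda_t\theta^e$. Together with \eqref{iff}, this proves (i).

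Part (ii) follows from (i), since the probability of percolation is increasing in $p$. Finally, letting $\theta\to0$ and $\theta\to\infty$ shows that, with high probability, $G_{p_-}$ contains no member of $\F_t$ and $G_{p_+}$ contains one. So (iii) follows from \eqref{iff}.
\end{proof}

\begin{remark}
A member of $\F_4$ consists of a copy of $K_{2,3}$ and a further vertex joined to the side of size two by one edge and two paths of length three. There are three such graphs, and they have $12$, $12$ and $6$ automorphisms. The members of $\F_5$ arise by subdividing every edge of a multigraph on three vertices with edge multiplicities $(4,4,0)$, $(4,3,1)$ or $(4,2,2)$. They have $1152$, $144$ and $192$ automorphisms. Hence $\lambda_4=1/3$ and $\lambda_5=5/384$, so that
\begin{align*}
p_c(n;K_{2,4})&=(1+o(1))(3\log2)^{1/13}\,n^{-10/13},\\
p_c(n;K_{2,5})&=(1+o(1))\big(\tfrac{384}{5}\log2\big)^{1/16}\,n^{-11/16}.
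\end{align*}
\end{remark}

\section{Concluding remarks}

Theorem \ref{main}(i) shows that $K_{2,t}$-bootstrap percolation has a coarse threshold for every $t\geqslant4$. In the notation of \cite{kmn}, we have proved that $\rho(K_{2,t})=e_t/v_t$. That paper asks whether $\rho(H)$ is always rational, and whether $p_c(n;H)=\mathrm{O}(n^{-1/\rho(H)})$ whenever $\rho(H)>1$. Both answers are therefore positive for $H=K_{2,t}$ with $t\geqslant4$.

Our proof relies on the fact that two vertices with $t-1$ common neighbors become twins, which allows us to follow the process through a partition of the vertex set. This fails when both sides of the complete bipartite graph have at least three vertices. Finding the exponent explicitly for such graphs outside the balanced range, for instance for $K_{3,t}$ with $t$ large, seems to require further ideas.

\begin{thebibliography}{99}

\bibitem{al} M. Aizenman and J.L. Lebowitz, Metastability effects in bootstrap percolation, {\sl J. Phys. A} 21 (1988), 3801--3813.

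\bibitem{bal} J. Balogh, B. Bollob\'as and R. Morris, Graph bootstrap percolation, {\sl Random Structures Algorithms} 41 (2012), 413--440.

\bibitem{bk} Z. Bartha and B. Kolesnik, Weakly saturated random graphs, {\sl Random Structures Algorithms} 65 (2024); arXiv:2007.14716.

\bibitem{bkkp} Z. Bartha, B. Kolesnik, G. Kronenberg and Y. Peled, Sharp Fuss--Catalan thresholds in graph bootstrap percolation, arXiv:2510.26724.

\bibitem{bay} E. Bayraktar and S. Chakraborty, $K_{r,s}$ graph bootstrap percolation, {\sl Electron. J. Combin.} 29 (2022), P1.46.

\bibitem{bmt} M.R. Bidgoli, A. Mohammadian and B. Tayfeh-Rezaie, On $K_{2,t}$-bootstrap percolation, {\sl Graphs Combin.} 37 (2021); arXiv:1806.10425. Statement numbers refer to the arXiv version.

\bibitem{bol} B. Bollob\'as, Weakly $k$-saturated graphs, in: {\sl Beitr\"age zur Graphentheorie}, Teubner, Leipzig, 1968, 25--31.

\bibitem{fms} D. Fabian, P. Morris and T. Szab\'o, Slow graph bootstrap percolation II: Accelerating properties, arXiv:2311.18786.

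\bibitem{jlr} S. Janson, T. {\L}uczak and A. Ruci\'nski, {\sl Random Graphs}, Wiley, New York, 2000.

\bibitem{kol} B. Kolesnik, The sharp $K_4$-percolation threshold on the Erd\H{o}s--R\'enyi random graph, {\sl Electron. J. Probab.} 27 (2022), 1--23.

\bibitem{kmn} B. Kolesnik, T. Makai, R. Nenadov, X. P\'erez-Gim\'enez, P. Pra{\l}at and M. Zhukovskii, The critical activation density in graph bootstrap percolation, arXiv:2605.15066.

\end{thebibliography}

\end{document}
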